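\documentclass[12pt,oneside]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Th}{Th}

\begin{document}

\title{O-minimal metric structures need not have o-minimal theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a metric structure expanding a linear order. Anderson and Bejarano call $M$ o-minimal if its definable predicates in one variable are uniform limits of step functions. We show that the theorem of Knight, Pillay and Steinhorn fails in this setting: the theory of an o-minimal metric structure can have the independence property. More precisely, for each $n$ we construct an o-minimal $M$ in which the number of oscillations is uniformly bounded in every definable family with $n$ parameters, but not in some family with $n+1$ parameters. One can take $M$ to expand the real exponential field, the metric real line, or an ultrametric dense linear order.
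\end{abstract}

\section{Introduction}

In what follows $M$ is a metric structure, in the sense of continuous logic \cite{BBHU}, that expands a metric linear order \cite{AB}. So $M$ carries a complete metric $d\le 1$ and a linear order in which open balls are convex. Its language contains the predicate $r$ given by $r(x,y)=d(x,y)$ if $x>y$, and $r(x,y)=0$ otherwise. Formulas may have parameters from $M$, and a definable predicate is a uniform limit of formulas. We write $\cR$ for an o-minimal expansion of the real field in the classical sense; definability in $\cR$ is with parameters. By $\cR^c$ we mean the metric structure with universe $\R$, the $\{0,1\}$-valued metric, and a predicate for each $\cR$-definable function $\R^m\to[0,1]$.

\smallskip\noindent
Our notation is as follows. We fix an $\aleph_1$-saturated elementary extension $\R^*$ of the \emph{full structure}, which is $\R$ equipped with all constants, relations and functions. Functions keep their names when extended to $\R^*$. We let $\mathcal O$ be the ring of finite elements of $\R^*$, $\st\colon\mathcal O\to\R$ the standard part map, and $\Omega$ the set of positive infinite elements. A \emph{full type} is a type in the full structure. An \emph{exp-type} is a type over $\R$ in the real exponential field, which is o-minimal by \cite{Wilkie}. All elements of $\Omega$ have the same exp-type. An ordered set is called \emph{dense} if it is nonempty, densely ordered and without endpoints.

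If the universe of $M$ lies in some $\R^m$, then it has an extension $M^*$. Identifying points of $M^*$ at infinitesimal distance gives an elementary extension $\widehat M$ of $M$, in which each formula $\varphi$ is interpreted by $\st\varphi$. Every type over $M$ and finitely many further points is realized in $\widehat M$.

\smallskip\noindent
The following definitions are due to Anderson and Bejarano \cite{AB}.
\begin{trivlist}
\item A function $f\colon M\to[0,1]$ is \emph{weakly regulated} if it is a uniform limit of linear combinations of characteristic functions of convex sets. It is \emph{strongly regulated} if the convex sets can be taken to be points and intervals with endpoints in $M\cup\{\pm\infty\}$.
\item $M$ is \emph{o-minimal} if all its definable predicates in one variable are strongly regulated, and \emph{weakly o-minimal} if they are all weakly regulated.
\end{trivlist}
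They show that $M$ is o-minimal exactly when each such predicate is a uniform limit of quantifier-free formulas in $r$. The two results below form the background of this paper.

\begin{theorem}[\cite{KPS}, \cite{PS}]\label{kps}
A first-order structure that is elementarily equivalent to an o-minimal one is o-minimal.
\end{theorem}

\begin{theorem}[\cite{AB}]\label{distal}
If all models of a continuous theory expanding metric linear orders are weakly o-minimal, then the theory is distal.
\end{theorem}

Does Theorem \ref{kps} hold for metric structures? If so, a single o-minimal model would suffice in Theorem \ref{distal}. To our knowledge this has remained open. We show that the answer is no, and that it remains no when o-minimality is strengthened by uniform bounds in any fixed number of variables.

For $f\colon M\to[0,1]$ and $\epsilon>0$, let $V_\epsilon(f)$ be the supremum of all $m$ for which there are $a_1<b_1\le a_2<b_2\le\dots\le a_m<b_m$ with $|f(a_p)-f(b_p)|\ge\epsilon$ for all $p$. Then $f$ is weakly regulated if and only if $V_\epsilon(f)<\infty$ for all $\epsilon$. Indeed, if $V_\epsilon(f)<\infty$, then $x\mapsto V_\epsilon(f|_{(-\infty,x]})$ has finitely many fibers, each of them convex, and $f$ varies by at most $\epsilon$ on each; the converse is clear.
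\begin{trivlist}
\item We write $M\models U(n)$ if $\sup_{c\in M^n}V_\epsilon(\varphi(\cdot,c))<\infty$ for every formula $\varphi(x,y_1,\dots,y_n)$ and every $\epsilon>0$.
\end{trivlist}
By compactness, all models of $\Th(M)$ are weakly o-minimal if and only if $M\models U(n)$ for all $n$.

Following Friedman and Miller \cite{FM}, we call $0=z_0<z_1<\cdots$ a \emph{fast sequence} for $\cR$ if $z_{j+1}\ge z_j+1$ for all $j$, and every $\cR$-definable $f\colon\R\to\R$ satisfies $f(z_j)<z_{j+1}$ for all large $j$. Such a sequence exists if $\cR$ is exponentially bounded or, by Theorem \ref{growth} below, if its language is countable. Next, UDLO is the theory of those ultrametric linear orders in which the distances from each point to the larger points, and also to the smaller points, are dense in $[0,1]$. It is complete and eliminates quantifiers in terms of $r$ (see \cite{AB}). Our main result is:

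\begin{theorem}\label{main}
Let $n\ge0$. Each of the metric structures
\begin{enumerate}
\item[(a)] $\cR^c$, where $\cR$ has a fast sequence,
\item[(b)] the ordered real line with the metric $\min(1,|x-y|)$,
\item[(c)] a suitable model of {\rm UDLO},
\end{enumerate}
has an expansion $M$ by one predicate $P$ of arity $n+3$ such that $M$ is o-minimal, $M\models U(n)$, $M\not\models U(n+1)$, and $P$ has the independence property.
\end{theorem}

Thus $M$ has an elementary extension that is not even weakly o-minimal, and $\Th(M)$ is not distal (see \cite{Anderson} for NIP and distality in continuous logic).

In a first-order structure, the number of components of a fiber changes at a definable set of parameters. A real-valued predicate, by contrast, can acquire a new oscillation with amplitude zero and let it grow slowly. We arrange that, at any time, oscillations at all stages of growth are present, so that no formula detects the arrival of one more. This is done in Section 2. In Section 3 we combine the resulting functions with the structures (a)--(c). For (a) we need two facts about o-minimal fields.

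\begin{theorem}[\cite{DM}, C.4]\label{growth}
For every $\cR$-definable $g\colon A\times\R\to\R$ there is an $\cR$-definable $g_0\colon\R\to\R$ such that, for each $p\in A$, we have $|g(p,x)|<g_0(x)$ for all large $x$.
\end{theorem}

\begin{theorem}[\cite{DL}, 2.12, and \cite{MS}]\label{tame}
Let $\cR\preceq K$, and let $W\supseteq\R$ be a convex subring of $K$ that is closed under all continuous $\cR$-definable functions $\R\to\R$. Then there is $K_0\subseteq W$ with $\cR\preceq K_0\preceq K$ such that every element of $W$ is congruent to an element of $K_0$ modulo the maximal ideal of $W$. Moreover, $Z\cap K_0^m$ is definable in $K_0$ for each $K$-definable $Z\subseteq K^m$.
\end{theorem}

The closest earlier result is the example of Macpherson, Marker and Steinhorn \cite{MMS} of a weakly o-minimal first-order structure whose theory is not weakly o-minimal. That structure is not o-minimal, and by Theorem \ref{kps} no first-order structure can serve our purpose. Block Gorman and Elbaz Saban \cite{BE} recently proved that having o-minimal open core is not an elementary property. The back-and-forth arguments in Section 2 are instances of the composition method of \cite{FV} and \cite{Shelah}. The idea that a fast sequence interacts only weakly with an o-minimal field comes from \cite{FM}.

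\smallskip\noindent
We leave the following question open. Suppose $M$ expands $\cR^c$ and all models of $\Th(M)$ are o-minimal. Is there a classical o-minimal expansion $\cR'$ of $\cR$ such that every definable predicate of $M$ is a uniform limit of $\cR'$-definable functions?

\section{Functions that are homogeneous at infinity}

\begin{definition}
Let $A,A'$ be linearly ordered sets with functions $q\colon A^m\to[0,1]$ and $q'\colon (A')^m\to[0,1]$. A \emph{back-and-forth system} is a set of strictly increasing maps from finite subsets of $A$ into $A'$ that carry $q$ to $q'$, such that each member extends, within the set, to any given point of $A$ and onto any given point of $A'$. A map is \emph{good} if it is a restriction of a member of some back-and-forth system. We write $A\simeq A'$ if the empty map is good. For ordered sets with no function specified we take $q=q'=0$.
\end{definition}

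The good maps themselves form a back-and-forth system. If $A,A'$ are dense and $q=q'=0$, then every finite strictly increasing map is good.

\begin{lemma}\label{sum}
Let $(A_i)_{i\in I}$ and $(A'_i)_{i\in I'}$ be partitions of $A$ and $A'$ into nonempty convex sets, with $I,I'$ ordered accordingly. Suppose that $q$ and $q'$ vanish on all tuples not contained in a single part. Let $H$ be a back-and-forth system from $I$ to $I'$ such that $A_i\simeq A'_{h(i)}$ whenever $h\in H$ and $i\in\dom h$. If $h\in H$, and $f_i$ is a good map from $A_i$ to $A'_{h(i)}$ for each $i\in\dom h$, then $\bigcup_i f_i$ is good.
\end{lemma}
\begin{proof}
Such unions are strictly increasing and carry $q$ to $q'$. To add a point of $A_i$, first extend $h$ to $i$ if necessary, with $f_i$ empty, and then extend $f_i$. Points of $A'$ are added in the same way.
\end{proof}

Put
$$\ell(t):=\log(1+|t|),\qquad \nu(t):=\sqrt{1+\ell(t)},\qquad \chi(t):=\max(0,1-|t-2|),$$
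and $\chi(\infty):=0$. For $s\in\Omega$ let $[s]:=s+\mathcal O$, and let $X$ be the dense ordered set of these classes. The \emph{distance} between distinct points of $X$ is
$$\delta([s],[s']):=[\ell(s-s')]\in X.$$
As $\ell$ is $1$-Lipschitz, this is well defined. Since $\ell(2t)-\ell(t)$ is bounded,
\begin{equation}\label{max}
\delta(x,z)=\max(\delta(x,y),\delta(y,z))\quad\text{for }x<y<z.
\end{equation}
For $a\in\Omega$ we set
$$\mu(a):=\{[s]:\ s/a-1\text{ is infinitesimal}\},\qquad Y(a):=\{w\in X:\ w<[\log a]\}.$$
The sets $\mu(a)$, called \emph{monads}, partition $X$ into convex sets, and the set of monads is dense. Distances between points of $\mu(a)$ lie in $Y(a)$. Conversely, if $[s]\in\mu(a)$ and $[t]\in Y(a)$, then the two points $[s\pm e^t]$ lie in $\mu(a)$, at distance $[t]$ from $[s]$.

Let $\rho_a([t]):=\st(t/\nu(a))$, taken to be $\infty$ if $t/\nu(a)$ is infinite. Both $Y(a)$ and $\rho_a$ depend only on the monad $\mu(a)$. As $\nu(a)/\log a$ is infinitesimal, $Y(a)$ is partitioned into the convex sets
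\begin{equation}\label{parts}
Y^-(a),\qquad \mu(\rho\,\nu(a))\quad(\rho\in\R,\ 1<\rho<3),\qquad Y^+(a),
\end{equation}
on which $\rho_a\le1$, $\rho_a=\rho$ and $\rho_a\ge3$, respectively. The sets $Y^\pm(a)$ are dense, because adding $\pm\sqrt{\nu(a)}$ to $t$ does not change $\st(t/\nu(a))$.

\smallskip\noindent
\emph{Construction of $Q_0$:}
Graphs are understood to be reflexive and to have linearly ordered vertex sets. Choose nonempty finite graphs $G_1,G_2,\dots$ such that
\begin{enumerate}
\item[(i)] $G_j$ has at most $j$ vertices;
\item[(ii)] every finite graph is, disregarding the order, an induced subgraph of $G_j$ for all large $j$;
\item[(iii)] every first-order sentence about ordered graphs has the same truth value in $G_j$ for all large $j$.
\end{enumerate}
To do so, start from any sequence with (ii) and pass to a subsequence with (iii). Then obtain (i) by repeating terms and putting one-point graphs at the beginning.

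Place the disjoint union of the $G_j$ on $\N$, so that $G_j$ has vertices $m_{j-1},\dots,m_j-1$, where $m_0=0$. Let $\lambda\colon[0,\infty)\to[0,\infty)$ be the increasing bijection that maps $[(j-1)^3,j^3]$ affinely onto $[m_{j-1},m_j]$. By (i), its slope there is at most $1/j$. Define the continuous function $Q_0\colon[0,\infty)^2\to[0,1]$ by
$$Q_0(s,s'):=\begin{cases}|\sin\pi\lambda(s)\,\sin\pi\lambda(s')|&\text{if $\lfloor\lambda(s)\rfloor$ and $\lfloor\lambda(s')\rfloor$ are adjacent,}\\0&\text{otherwise.}\end{cases}$$

For $s\in\Omega$ there are a unique $v\in\N^*$ and a unique real $\theta\in[0,1)$ such that $\lambda(s)-v-\theta$ is infinitesimal. They depend only on $x=[s]$, and we denote them by $v(x)$ and $\theta(x)$. For $x=[s]$ and $x'=[s']$ we get
\begin{equation}\label{q0}
\st Q_0(s,s')=\begin{cases}\sin\pi\theta(x)\,\sin\pi\theta(x')&\text{if $v(x)$ and $v(x')$ are adjacent,}\\0&\text{otherwise.}\end{cases}
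\end{equation}
The map $x\mapsto(v(x),\theta(x))$ is nondecreasing for the lexicographic order. Its fiber over any $(v,\theta)$ with $v$ infinite is dense: it is nonempty and convex, and together with $[s]$ it contains $[s\pm s^{1/6}]$.

\smallskip\noindent
\emph{Construction of $Q_i$:}
Define continuous functions $Q_i\colon[0,\infty)^{i+2}\to[0,1]$ recursively by
$$Q_{i+1}(s_0,\dots,s_{i+2}):=Q_i(t_1,\dots,t_{i+2})\prod_{p=1}^{i+2}\chi\Big(\frac{t_p}{\nu(s_0)}\Big),\qquad t_p:=\ell(s_p-s_0).$$

\begin{lemma}\label{coarse}
Let $s$ be a tuple of $i+2$ nonnegative elements of $\R^*$, at least one of them infinite, with $\st Q_i(s)\ne0$. Then all $s_p$ are infinite, and the $[s_p]$ lie in one monad. Moreover $\st Q_i(s')=\st Q_i(s)$ whenever all $s'_p-s_p$ are finite.
\end{lemma}
\begin{proof}
For $i=0$, both coordinates lie in one interval $[(j-1)^3,j^3]$ with $j$ infinite, and (\ref{q0}) applies.

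Suppose now that $\st Q_{i+1}(s)\ne0$. Then $\nu(s_0)<t_p<3\nu(s_0)$ for all $p\ge1$, so $|s_p-s_0|<e^{3\nu(s_0)}$. Hence $s_0$ is infinite. Since $e^{3\nu(s_0)}/s_0$ is infinitesimal, all $[s_p]$ lie in $\mu(s_0)$. Also, the $t_p$ are infinite and $\st Q_i(t)\neq0$. Passing from $s$ to $s'$ changes each $t_p$ by a finite amount, and multiplies $\nu(s_0)$ by a factor with standard part $1$. So the last assertion follows by induction.
\end{proof}

We may therefore define $q_i\colon X^{i+2}\to[0,1]$ by $q_i([s_0],\dots,[s_{i+1}]):=\st Q_i(s)$. This function vanishes on tuples not contained in one monad. We equip $Y(a)$ with the function
$$q_i^a(w_1,\dots,w_{i+2}):=q_i(w_1,\dots,w_{i+2})\prod_{p=1}^{i+2}\chi(\rho_a(w_p)).$$
On the part $\mu(\rho\,\nu(a))$ of (\ref{parts}) it equals $\chi(\rho)^{i+2}q_i$, and it vanishes on all tuples not contained in one such part. For $x_0,\dots,x_{i+2}\in\mu(a)$ we have
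\begin{equation}\label{rec}
q_{i+1}(x_0,\dots,x_{i+2})=q_i^a\big(\delta(x_0,x_1),\dots,\delta(x_0,x_{i+2})\big)
\end{equation}
if $x_p\ne x_0$ for all $p\ge1$, and $q_{i+1}(x_0,\dots,x_{i+2})=0$ otherwise.

\smallskip
The next lemma is the heart of the paper, so we first describe its proof. Under $q_0$ a monad is a long row of elementarily equivalent graphs with no first or last member. Hence any two monads look alike, although the points inside a monad do not. The function $q_{i+1}$ sees a tuple only through its distances, and only in the range where $\chi\circ\rho_a$ is positive. That range is a union of whole monads, indexed by the real interval $(1,3)$ whatever $a$ is, so again all monads look alike. Finally, by (\ref{max}), $m$ points determine at most $m-1$ distances. Each step of the recursion thus hides the graphs from one more variable.

\begin{lemma}\label{homog}
Let $m\le i$, and let $s,s'\in\Omega^m$ have the same exp-type. Then $[s_p]\mapsto[s'_p]$, $p=1,\dots,m$, is a good map from $(X,q_i)$ to itself.
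\end{lemma}
\begin{proof}
Equality of exp-types implies that the map is well defined and strictly increasing. It also implies that two points lie in the same monad exactly when their images do. As the set of monads is dense, Lemma \ref{sum} reduces the lemma to the following statement.
\begin{itemize}
\item[$(*_i)$] Let $a,a'\in\Omega$ and $0\le m\le i$. Let $s,s'\in\Omega^m$ have the same exp-type, with all $[s_p]\in\mu(a)$ and all $[s'_p]\in\mu(a')$. Then $[s_p]\mapsto[s'_p]$ is a good map from $(\mu(a),q_i)$ to $(\mu(a'),q_i)$.
\end{itemize}
For $m=0$ this says that $(\mu(a),q_i)\simeq(\mu(a'),q_i)$.

\smallskip\noindent
{\bf Claim 1.} $(*_0)$ holds.

For infinite $j\in\N^*$ let $B_j:=\{x\in X:\ v(x)\in G_j\}$. If $j,j'$ are infinite, then the ordered graphs $G_j$ and $G_{j'}$ are elementarily equivalent by (iii). They are $\omega$-saturated, being definable in $\R^*$. Consider the finite strictly increasing maps from $B_j$ to $B_{j'}$ that preserve $\theta$ and induce, via $v$, an elementary map from $G_j$ to $G_{j'}$. They preserve $q_0$ by (\ref{q0}). To add a point $x$, extend the elementary map to $v(x)$, say with value $v'$. Then choose the image of $x$ at the correct place in the dense fiber over $(v',\theta(x))$. The other direction is symmetric, so $B_j\simeq B_{j'}$.

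Now $\mu(a)$ is partitioned into the convex sets $B_j$ with $j\in J(a)$, where
$$J(a):=\{j\in\N^*:\ j^3/a-1\text{ is infinitesimal}\},$$
and $q_0$ vanishes on pairs from different parts. The set $J(a)$ is convex in $\N^*$ and contains $j\pm\lfloor\sqrt j\rfloor$ whenever it contains $j$. Consider the finite strictly increasing maps from $J(a)$ to $J(a')$ that preserve finite differences and keep infinite differences infinite. They form a back-and-forth system. Indeed, a new point at finite distance from an old one is mapped with the same offset. Any other point is mapped to a rounded midpoint of two old images, or to $j'\pm\lfloor\sqrt{j'}\rfloor$ for the largest or smallest old image $j'$; the first point is mapped anywhere. Lemma \ref{sum} gives the claim.

\smallskip\noindent
{\bf Claim 2.} Let $f$ be a strictly increasing map from a finite set $F\subseteq\mu(a)$ into $\mu(a')$. Suppose there is a good map $g$ from $(Y(a),q_i^a)$ to $(Y(a'),q_i^{a'})$ such that, for all distinct $x,y\in F$,
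$$\delta(x,y)\in\dom g\quad\text{and}\quad\delta(fx,fy)=g(\delta(x,y)).$$
Then $f$ is a good map from $(\mu(a),q_{i+1})$ to $(\mu(a'),q_{i+1})$.

Such maps $f$ preserve $q_{i+1}$ by (\ref{rec}). By symmetry it suffices to show that $f$ extends to a map of the same kind defined at a given $z\in\mu(a)\setminus F$. If $F$ is empty, any image will do. Otherwise, by (\ref{max}), the least distance $w$ from $z$ to a point of $F$ is attained at a neighbor $x$ of $z$ in $F$. Say $x<z$; the other case is its mirror image. Extend $g$ to a good map defined at $w$, and write $g(w)=[t]$ and $fx=[s]$.

If $z>F$, put $z':=[s+e^t]$. Otherwise let $y$ be the least point of $F$ above $z$. Then $w\le\delta(z,y)=\delta(x,y)$ by (\ref{max}), so $[t]\le\delta(fx,fy)$. If this inequality is strict, again put $z':=[s+e^t]$. If it is an equality, let $z'$ be the midpoint of $fx$ and $fy$. In all cases $z'\in\mu(a')$, $fx<z'$ and $\delta(fx,z')=g(w)$. When $y$ exists we also have $z'<fy$ and $\delta(z',fy)=\delta(fx,fy)$. By (\ref{max}), every other distance from $z$ to a point of $F$ is the maximum of one of these distances and a distance within $F$, and likewise for $z'$. So $f\cup\{z\mapsto z'\}$ is as required.

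\smallskip\noindent
{\bf Claim 3.} $(*_i)$ implies $(*_{i+1})$.

The case $m=0$ follows by restriction from the case $m=1$, $s_1=a$, $s'_1=a'$. So let $1\le m\le i+1$. After reordering and omitting repetitions we may assume that $[s_1]<\dots<[s_m]$. We may also assume that $a=s_1$ and $a'=s'_1$. For $1\le p<m$ put
$$t_p:=\ell(s_{p+1}-s_p),\qquad t'_p:=\ell(s'_{p+1}-s'_p).$$
The tuples $(a,t)$ and $(a',t')$ have the same exp-type. Hence $g\colon[t_p]\mapsto[t'_p]$ is well defined and strictly increasing, and $\rho_a([t_p])=\rho_{a'}([t'_p])$. So $g$ maps each part of $Y(a)$ in (\ref{parts}) to the corresponding part of $Y(a')$.

Each of these restrictions, including the empty ones, is good. For $Y^\pm$ this holds because the parts are dense and carry the zero function. For the monads it holds by $(*_i)$, since $m-1\le i$. By Lemma \ref{sum}, with $H$ the set of finite restrictions of the correspondence between the parts, $g$ is good. By (\ref{max}), the map $[s_p]\mapsto[s'_p]$ and $g$ satisfy the hypothesis of Claim 2. This proves Claim 3 and the lemma.
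\end{proof}

Once $i$ variables are fixed, the graphs become visible again.

\begin{lemma}\label{wild}
For every $i$ and every finite graph $H$ there are $s\in[0,\infty)^i$, an enumeration $v_1,\dots,v_m$ of the vertices of $H$, and reals $0\le y_1<y'_1<\dots<y_m<y'_m$ such that, for all $p$ and $p'$:
\begin{enumerate}
\item[a)] $Q_i(s,y_p,y_{p'})>3/4$ if $v_p$ and $v_{p'}$ are adjacent, and $Q_i(s,y_p,y_{p'})<1/4$ otherwise;
\item[b)] $Q_i(s,y'_p,y'_p)<1/4$.
\end{enumerate}
\end{lemma}
\begin{proof}
We show by induction on $i$ that for each $a\in\Omega$ there are $b\in\Omega$, $s\in\Omega^i$ and a strictly increasing map $\psi\colon\{t\in\Omega:[t]\in\mu(b)\}\to\Omega$ such that all $[s_p]$ and all $[\psi(t)]$ lie in $\mu(a)$, and
$$\st Q_i(s,\psi(t),\psi(t'))=\st Q_0(t,t')\quad\text{for all }t,t'.$$
For $i=0$ take $b=a$ and the identity. Given $b,s,\psi$ for $i$ and $2\nu(a)$, put $E(t):=a+e^t-1$. For $[t]\in\mu(2\nu(a))$ we have $[E(t)]\in\mu(a)$, $\ell(E(t)-a)=t$ and $\st\chi(t/\nu(a))=1$. So $b$, $(a,E(s_1),\dots,E(s_i))$ and $E\circ\psi$ work for $i+1$ and $a$.

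Now take $j\in\N^*$ with $[j^3]\in\mu(b)$. By (ii) we can identify $H$ with an induced subgraph of $G_j$, with vertices $v_1<\dots<v_m$. Put $y_p:=\psi(\lambda^{-1}(v_p+\frac12))$ and $y'_p:=\psi(\lambda^{-1}(v_p+1))$. These points satisfy a) and b) in $\R^*$. Since $\R\preceq\R^*$, such points exist in $\R$.
\end{proof}

\section{$U(n)\not\Rightarrow U(n+1)$}

Fix $n\ge0$ and put $k:=n+1$. By Lemma \ref{wild}, the function $x\mapsto Q_k(s,x,x)$ has arbitrarily large $V_{1/2}$ as $s$ ranges over $[0,\infty)^{n+1}$. Taking for $H$ the membership graph between a finite set and its power set, we see that $Q_k(s,y,x)$ has the independence property in the variable $x$. In each of our examples $P$ restricts to an order-isomorphic copy of $Q_k$. So $U(n+1)$ fails and $P$ has the independence property, and it remains to prove o-minimality and $U(n)$.

\begin{lemma}\label{crit}
Suppose that $\st\varphi(a,c)=\st\varphi(a',c)$ for all formulas $\varphi$, whenever $c\in(M^*)^n$ and $a<a'\le a''$ in $M^*$ are such that $a$ and $a''$ have the same full type over $c$. Then $M\models U(n)$.
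\end{lemma}
\begin{proof}
Suppose $U(n)$ fails for $\varphi$ and $\epsilon$. Let $\Delta$ be a finite set of formulas of the full structure. Choose $c\in M^n$ and $a_1<b_1\le\dots\le a_m<b_m$ with $|\varphi(a_p,c)-\varphi(b_p,c)|\ge\epsilon$ for all $p$, where $m>2^{|\Delta|}$. For some $p<p'$ the tuples $(a_p,c)$ and $(a_{p'},c)$ satisfy the same formulas of $\Delta$, and $a_p<b_p\le a_{p'}$. Saturation now yields $c$ and $a<a'\le a''$ as in the hypothesis with $|\varphi(a,c)-\varphi(a',c)|\ge\epsilon$, a contradiction.
\end{proof}

We regard $\R^*$ as an elementary extension of $\cR$. For $\cR\preceq K\preceq\R^*$, we write $K\langle c\rangle$ for the definable closure of $K$ and $c$ in this reduct.

\begin{definition}
For $x,y\in\Omega$ write $x\ll y$ if $f(x)<y$ for all $\cR$-definable $f\colon\R\to\R$. We say that $x$ and $y$ have the same \emph{level} if neither $x\ll y$ nor $y\ll x$. The \emph{levels of $K$} are the levels of the elements of $K\cap\Omega$.
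\end{definition}

Levels partition $\Omega$ into convex sets (compare the $T$-levels of \cite{Tyne}). By saturation, the ordered set of levels is dense. If the level of $e\in\Omega$ is not a level of $K$, then its position among the levels of $K$ determines the cut of $e$ in $K$, and hence the type of $e$ over $K$.

For polynomially bounded $\cR$ the next lemma follows from the Wilkie inequality \cite[Section 5]{vdD}. The general case is probably known to specialists, and we include a proof.

\begin{lemma}\label{level}
Let $\cR\preceq K\preceq\R^*$ and $c\in\R^*$. Then at most one level of $K\langle c\rangle$ is not a level of $K$. In particular, $\cR\langle c_1,\dots,c_m\rangle$ has at most $m$ levels.
\end{lemma}
\begin{proof}
Suppose $e\ll e'$ in $K\langle c\rangle\cap\Omega$, and neither has a level of $K$. By exchange, $K\langle c\rangle=K\langle e\rangle$. So $e'=f(e)$, where $f$ is $K$-definable, and strictly monotone on an interval $J\ni e$ with endpoints in $K\cup\{\infty\}$. Put $W:=\{x\in K:\ |x|<e'\}$. Each $x\in W$ is finite or satisfies $|x|\ll e'$, so Theorem \ref{tame} applies to $W$. Let $K_0$ be as in that theorem. It is cofinal in $W$, and
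$$Z:=\{(x,y)\in K_0^2:\ x\in J,\ f(x)<y\}$$
is definable in $K_0$. Hence so is its projection $D=\{x\in K_0\cap J:\ f(x)<e'\}$.

By monotonicity, $D$ is the part of $K_0\cap J$ on one side of $e$. The traces on $K_0$ of $J$ and of the ray below $J$ are definable in $K_0$ as well. It follows that $\{x\in K_0:|x|<e\}$ is definable in $K_0$. This set is a nontrivial convex subgroup, so it equals $K_0$. Thus $W<e$, and $e$ and $e'$ have the same type over $K$; in particular $e'\in J$. If $f$ were decreasing, we would have $f(e)>e$ and $f(e')<f(e)=e'$, which is impossible. So $f$ is increasing, and $D$ contains all large elements of $K_0$.

Apply definable choice in $K_0$ to $Z$, and then Theorem \ref{growth}. This gives an increasing $\cR$-definable $g_0$ with $f(x_0)<g_0(x_0)$ for all large $x_0\in K_0$. For each $x\in W$ there is $x_0\in K_0$ with $x\le x_0\le x+1$. Therefore the $K$-definable set $\{x\in J:\ f(x)<g_0(x+1)\}$ contains a final segment of $W$. Now $W$ has no supremum in $K$, and $e$ realizes the cut just above $W$. By o-minimality $e'=f(e)<g_0(e+1)$, contradicting $e\ll e'$.
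\end{proof}

Let $(z_j)$ be a fast sequence for $\cR$. Let $u\colon\R\to[0,\infty)$ be the continuous function that vanishes on $(-\infty,0]$, is affine on each $[z_j,z_{j+1}]$, and satisfies $u(z_j)=j$. It is $1$-Lipschitz, it restricts to an increasing bijection of $[0,\infty)$, and $u^{-1}(\Omega)=\Omega$.

\begin{lemma}\label{slow}
The map $x\mapsto[u(x)]$ on $\Omega$ induces a nondecreasing map $\bar u$ from the set of levels onto $X$. All fibers of $\bar u$ are dense.
\end{lemma}
\begin{proof}
Let $x\le y$ have the same level. Then $y\le f(x)$ for some increasing $\cR$-definable $f$. Take $j\in\N^*$ with $z_j\le x<z_{j+1}$. As $j$ is infinite, $y\le f(z_{j+1})<z_{j+2}$, so $u(y)-u(x)<2$. Thus $\bar u$ is well defined, and it is clearly nondecreasing and onto. The same estimate shows that the elements $u^{-1}(u(x)\pm2)$ have levels above and below that of $x$, and these levels lie in the same fiber. So the fibers are convex subsets of a dense set and have no endpoints.
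\end{proof}

\begin{theorem}\label{field}
Let $P(x_0,\dots,x_{k+1}):=Q_k(u(x_0),\dots,u(x_{k+1}))$. Then $M:=(\cR^c,P)$ is o-minimal and satisfies $U(n)$. The same holds for the expansion by $P$ of the ordered real line with the metric $\min(1,|x-y|)$.
\end{theorem}
\begin{proof}
Here $\widehat M$ has universe $\R^*$. Consider isomorphisms $\sigma\colon K\to K'$ over $\R$, where $K,K'\preceq\R^*$ are finitely generated elementary extensions of $\cR$. Such a $\sigma$ is elementary for $\cR$, so it preserves $\Omega$, $\ll$ and standard parts. Let $\cF$ be the set of those $\sigma$ for which
$$\bar\sigma\colon[u(x)]\mapsto[u(\sigma x)]\qquad(x\in K\cap\Omega)$$
is a well-defined good map from $(X,q_k)$ to itself. The domain of $\bar\sigma$ is finite by Lemmas \ref{level} and \ref{slow}. Note that $\cF$ is closed under inverses.

\smallskip\noindent
{\bf Claim 1.} Every $\sigma\in\cF$ preserves the values of all formulas in $\widehat M$.

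The predicates of $\cR^c$ are preserved because $\sigma$ is elementary over $\R$. Let $x\in K^{k+2}$. If no $x_p$ is in $\Omega$, then $\st u(x_p)=\st u(\sigma x_p)$ for all $p$, and so $\st P(x)=\st P(\sigma x)$ by the continuity of $Q_k$. If some but not all $x_p$ are in $\Omega$, both values are $0$ by Lemma \ref{coarse}. If all are in $\Omega$, the values agree because $\bar\sigma$ preserves $q_k$.

By induction on formulas, it is now enough to extend $\sigma$ within $\cF$ to $K\langle c\rangle$, for any given $c\in\R^*$. Suppose first that $K\langle c\rangle$ has the same levels as $K$. Take any elementary extension of $\sigma$ to $K\langle c\rangle$. By Lemma \ref{slow} it induces the same map $\bar\sigma$, so it lies in $\cF$.

Otherwise some $e\in K\langle c\rangle\cap\Omega$ has a new level, and $K\langle c\rangle=K\langle e\rangle$. Extend $\bar\sigma$ to a good map $g$ defined at $[u(e)]$. The fiber of $\bar u$ over $g([u(e)])$ is dense, $K'$ has finitely many levels, and $g$ is strictly increasing. So this fiber contains a level that is not a level of $K'$, and that is placed among the levels of $K'$ as the level of $e$ is placed among those of $K$. Let $e'$ have this level. Then $\sigma$ extends to an isomorphism $K\langle e\rangle\to K'\langle e'\rangle$ with $e\mapsto e'$. By Lemma \ref{level}, the only new level of $K\langle e\rangle$ is that of $e$. Hence the extension induces $g$ and lies in $\cF$.

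\smallskip\noindent
{\bf Claim 2.} $M\models U(n)$.

Let $c$ and $a<a'\le a''$ be as in Lemma \ref{crit}, and put $K:=\cR\langle c\rangle$. Then $a,a',a''$ lie outside $K$ and realize the same cut in $K$. So there is an isomorphism $\sigma\colon K\langle a\rangle\to K\langle a'\rangle$ over $K$ with $\sigma a=a'$. By Claim 1 and Lemma \ref{crit} it suffices to show that $\sigma\in\cF$.

Let $e_1,\dots,e_m\in K$ represent the levels of $K$, so $m\le n$, and put $t:=(u(e_1),\dots,u(e_m))$. If $K\langle a\rangle$ has no further level, then $\bar\sigma$ is a restriction of the identity and we are done. Otherwise the one further level is that of some $f(a)$, where $f$ is $K$-definable and monotone on an interval containing $a,a',a''$. The tuples $(t,u(f(a)))$ and $(t,u(f(a'')))$ have the same full type, and $u(f(a'))$ lies weakly between their last entries. By the o-minimality of the real exponential field, $(t,u(f(a)))$ and $(t,u(f(a')))$ have the same exp-type. These tuples have length at most $n+1=k$, so $\bar\sigma$ is good by Lemma \ref{homog}. This proves Claim 2.

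\smallskip
In particular $M\models U(0)$, so every definable predicate in one variable is weakly regulated. Convex subsets of $\R$ are points or intervals, and hence $M$ is o-minimal.

For the last assertion, note that $P$ is uniformly continuous in the euclidean metric. Indeed, if $x,x'\in(\R^*)^{k+2}$ are infinitely close, then so are their images under $u$. Then $\st P(x)=\st P(x')$, by continuity when these images are finite and by Lemma \ref{coarse} otherwise. So $P$ is admissible as a predicate on the metric real line. The metric $\min(1,|x-y|)$ and its function $r$ are predicates of $\cR^c$. Every formula of the expanded line is therefore a formula of $M$, and o-minimality and $U(n)$ are inherited.
\end{proof}

For the ultrametric example, take a separable model $\mathbb U$ of UDLO and identify its universe with a subset of $\R$. Order $\R\times\mathbb U$ lexicographically. Let the distance between $(t,x)$ and $(t',x')$ be $d(x,x')$ if $t=t'$, and $1$ otherwise. This is a complete ultrametric with convex balls, and the distances on either side of each point are dense in $[0,1]$. So $\R\times\mathbb U$ is a model of UDLO. Put $\tau(t,x):=\max(t,0)$.

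\begin{theorem}\label{ultra}
Let $P(p_0,\dots,p_{k+1}):=Q_k(\tau(p_0),\dots,\tau(p_{k+1}))$. Then $M:=(\R\times\mathbb U,P)$ is o-minimal and satisfies $U(n)$.
\end{theorem}
\begin{proof}
Points at distance less than $1$ have the same first coordinate. So $P$ is $1$-Lipschitz, and $\tau$ induces a nondecreasing map $\widehat M\to\R^*$. Call $p\in\widehat M$ \emph{remote} if $p>M$, that is, if $\tau(p)\in\Omega$. For other $p$, the real number $\st\tau(p)$ is determined by the cut of $p$ in $M$.

Let $\cF$ be the set of maps $\sigma\colon M\cup F\to\widehat M$, with $F\subseteq\widehat M$ finite, such that $\sigma$ fixes $M$ pointwise, $\sigma$ preserves $r$, and
$$\bar\sigma\colon[\tau(p)]\mapsto[\tau(\sigma p)]\qquad(p\in F\text{ remote})$$
is a well-defined good map from $(X,q_k)$ to itself. This set is closed under inverses. Its members preserve $P$, by the same three cases as in the proof of Theorem \ref{field}.

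We show that $\sigma\in\cF$ extends within $\cF$ to any $c\in\widehat M$. By quantifier elimination for UDLO and saturation, some extension $c\mapsto c'$ preserves $r$. It leaves $\bar\sigma$ unchanged in each of the following cases: $c$ is not remote; $d(c,p)<1$ for some $p\in F$; or $c$ lies between two remote points $p,p'\in F$ with $[\tau(p)]=[\tau(p')]$.

In the remaining case $c$ is remote and at distance $1$ from all of $M\cup F$. Moreover, the remote points $p\in F$ with $[\tau(p)]=[\tau(c)]$ all lie on one side of $c$, say below it. Extend $\bar\sigma$ to a good map $g$ defined at $[\tau(c)]$. Choose $c'$ with first coordinate in the class $g([\tau(c)])$, and larger than $\tau(\sigma p)$ for all those $p$. Then $c'$ is at distance $1$ from all of $M\cup\sigma(F)$ and is correctly placed in the order. So $\sigma\cup\{c\mapsto c'\}\in\cF$. It follows that the members of $\cF$ preserve all formulas.

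Suppose $a,a'\in\widehat M$ have the same quantifier-free $r$-type over $M$. Then the map fixing $M$ and sending $a$ to $a'$ is in $\cF$; for remote $a$ this is Lemma \ref{homog} with $m=1\le k$. So $1$-types over $M$ are determined by quantifier-free formulas in $r$. By the Stone--Weierstrass theorem on the space of these types, every definable predicate in one variable is a uniform limit of such formulas. Hence $M$ is o-minimal.

Finally, let $c$ and $a<a'\le a''$ be as in Lemma \ref{crit}. For $p$ in $M$ or in $c$, the functions $\st r(\cdot,p)$ and $\st r(p,\cdot)$ are monotone and agree at $a$ and $a''$. So they agree at $a$ and $a'$. Thus the map $\sigma$ that fixes $M$ and $c$ and sends $a$ to $a'$ is well defined on the corresponding points of $\widehat M$, and preserves $r$. Since $\tau(a)\le\tau(a')\le\tau(a'')$, the tuples $(\tau(c),\tau(a))$ and $(\tau(c),\tau(a'))$ have the same exp-type. They have at most $k$ infinite entries each, so $\sigma\in\cF$ by Lemma \ref{homog}. Lemma \ref{crit} gives $M\models U(n)$.
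\end{proof}

Together with the opening paragraph of this section, Theorems \ref{field} and \ref{ultra} prove Theorem \ref{main}.

\end{document}
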